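\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\px}{\psi_{(\xi)}}
\newcommand{\vxx}{v_{(\xi)(\xi)}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Degenerate Bellman equations without symmetry]{Regularity and singularities of degenerate Bellman equations without rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study degenerate Bellman equations with constant diffusion coefficients in a smooth domain that has a global barrier. Second derivative estimates for such equations have been obtained under structural assumptions, such as non-degeneracy along the normal or invariance under rotations. We investigate what is true without them. If the equation is weakly non-degenerate, then the solution is always $C^{1,\beta}$ up to the boundary for some $\beta>0$. In a convex domain it is $C^{1,1}$ up to the boundary for $C^{3,1}$ data, and $C^{1,1}$ inside for data with H\"older continuous second derivatives. Without convexity both statements are false. In algebraic domains of $\mathbb R^3$ the exponent $\beta$ can be arbitrarily small for polynomial data, and the separately convex envelope of $C^\gamma$ data, with $\gamma$ arbitrarily close to $4$, can fail to be $C^{1,1}$ at an interior point.
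\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Dirichlet problem
\begin{equation}\label{bellman}
\left\{
\begin{array}{rcll}
\displaystyle\sup_{\alpha\in A}\big[L^\alpha v(x)+f^\alpha(x)\big]&=&0 &\text{in } D\\
v&=&g &\text{on }\partial D,
\end{array}
\right.
\end{equation}
where $L^\alpha v:=(a^\alpha)^{ij}v_{x^ix^j}$ and the matrices $a^\alpha\ge0$ do not depend on $x$. Its probabilistic solution is the value function
\begin{equation}\label{value}
v(x)=\sup_{\alpha\in\mathfrak A}E^\alpha_x\bigg[g(x_\tau)+\int_0^\tau f^{\alpha_s}(x_s)\,ds\bigg],\qquad
x_t=x+\int_0^t\sqrt{2a^{\alpha_s}}\,dw_s,
\end{equation}
where $\mathfrak A$ is the set of policies and $\tau$ is the first exit time from $D$. The real and complex Monge-Amp\`ere equations, Hessian equations and the equations for various convex envelopes can all be written in this form. The natural hypothesis on $D$ is the existence of a defining function $\psi$ with $L^\alpha\psi\le-1$ for all $\alpha$. It plays the role of strict pseudoconvexity, and it gives a unique continuous solution with no further restriction on the equation; see Lions \cite{Li} and Harvey and Lawson \cite{HL}. We ask how smooth this solution is.

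The known answers require more than the barrier. Krylov \cite{Kr89,Kr95} proved that $v\in C^{1,1}(\bar D)$ for $g\in C^{3,1}$ under a structural condition at the boundary. For Hessian equations this condition is verified by using their invariance under rotations. Invariance is also the basis of the proof of Ivochkina, Trudinger and Wang \cite{ITW}, and the recent work \cite{Lyu} again concerns an invariant equation. As for interior regularity, Zhou proved that $g\in C^{1,1}$ gives $v\in C^{1,1}_{loc}(D)$ for weakly non-degenerate equations in two situations. In \cite{Z1}, which is our starting point and allows variable coefficients, every $a^\alpha$ is non-degenerate along the normal to the boundary. In \cite{Z2,Z3}, which follow Krylov's interior gradient estimate \cite{Kr93}, the equation is invariant under the orthogonal or the unitary group. An equation as simple as
\begin{equation}\label{sep}
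\min(u_{x^1x^1},u_{x^2x^2},u_{x^3x^3})=0
\end{equation}
has neither property.

We show that these assumptions cannot be removed, and that convexity of the domain can take their place. For weakly non-degenerate equations our results are as follows.
\begin{itemize}
\item The barrier alone gives $v\in C^{1,\beta}(\bar D)$ for some $\beta>0$.
\item If $D$ is convex, then every equation \eqref{bellman} has both the global and the interior $C^{1,1}$ regularity.
\item If $D$ is not convex, then $\beta$ can be arbitrarily small for polynomial data. Interior $C^{1,1}$ regularity fails as well, already for \eqref{sep}, and for data in any H\"older class below $C^{3,1}$.
\end{itemize}

The positive results rest on Krylov's device from \cite{Kr89}: the function $(v-g)/\psi$ solves a Bellman equation with positive discount on a closed hypersurface in $\mathbb R^{d+4}$. When $D$ is convex, the vector fields of that equation are almost isometries of a metric which does not depend on the control. We combine this with a weak interior estimate that holds in every domain. The scheme of absorbing boundary terms by a weak interior estimate is also Krylov's \cite{Kr94,Kr95}, and our proof of that estimate is an analytic version of the quasiderivative technique used in \cite{Kr93,Z1}.

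The counterexamples occur near a saddle point of $\partial D$, where the horizontal sections of $D$ have a narrow neck. That characteristic boundary points can limit the smoothness of solutions of linear degenerate equations is classical \cite{KN}. The nonlinear effect that we use is that an optimally controlled process can reach the neck with high probability while staying in one horizontal plane. This carries the singularity into the interior.

The results are stated in Section 2. Section 3 contains auxiliary results, and the proofs are given in Sections 4--6.

We end this section with notation. The norms in $C^k(\bar D)$ and $C^{k,\beta}(\bar D)$ are $|\cdot|_{k,D}$ and $|\cdot|_{k,\beta,D}$. For non-integer $\gamma$ we write $C^\gamma$ for $C^{[\gamma],\gamma-[\gamma]}$. The gradient and the Hessian of $u$ are $u_x$ and $u_{xx}$, and
$$u_{(\xi)}=u_{x^i}\xi^i,\qquad u_{(\xi)(\eta)}=u_{x^ix^j}\xi^i\eta^j,\qquad t_+=\max(t,0).$$
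Constants $N$ may change from line to line. We write $N(\delta)$ when a constant also depends on a parameter $\delta$.

\section{Main results}

Let $D\subset\Rd$ be a bounded $C^\infty$ domain and $A$ a separable metric space. For $\alpha\in A$ we are given a symmetric matrix $a^\alpha\ge0$ with $\tr a^\alpha\le K_0$ and a function $f^\alpha$ on $\bar D$, both Borel measurable in $\alpha$.

\begin{assumption}\label{barrier} (barrier)
There is $\psi\in C^\infty(\bar D)$ such that $\psi>0$ in $D$, $\psi=0$ and $\psi_x\neq0$ on $\partial D$, and $L^\alpha\psi\le-1$ in $D$ for all $\alpha\in A$.
\end{assumption}

This assumption is in force throughout. If $g$ is continuous and the $f^\alpha$ are bounded and equicontinuous, then \eqref{value} is the unique viscosity solution of \eqref{bellman} in $C(\bar D)$, and the comparison principle holds \cite{Li,CIL}. We use nothing else about \eqref{value}. As in \cite{Z1}, set
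$$\mu:=\inf_{|\zeta|=1}\sup_{\alpha\in A}(a^\alpha\zeta,\zeta).$$
The equation is called weakly non-degenerate if $\mu>0$. This only says that every direction is seen by some control.

\begin{theorem}\label{general}
There is $\beta_0\in(0,1/4]$, depending only on $d,K_0,D$ and $\psi$, such that the following holds. Let $0<\beta\le\beta_0$ and
$$|g|_{2,2\beta,D}+\sup_{\alpha\in A}|f^\alpha|_{1,\beta,D}\le K_1.$$
\begin{enumerate}
\item Whenever $x,x+l,x-l\in\bar D$,
\begin{equation}\label{onesided}
v(x+l)-2v(x)+v(x-l)\ge-N|l|^{1+\beta},
\end{equation}
where $N=N(d,K_0,K_1,D,\psi,\beta)$.
\item If $\mu>0$, then $v\in C^{1,\beta}(\bar D)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{convex}
Suppose that $D$ is convex and $\sup_{\alpha}|f^\alpha|_{1,1,D}\le K_1$.
\begin{enumerate}
\item If $|g|_{3,1,D}\le K_1$, then for all $\xi\in\Rd$
\begin{equation}\label{globalest}
\vxx\ge-N|\xi|^2\quad\text{in }D.
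\end{equation}
\item If $|g|_{2,2\beta,D}\le K_1$ for some $\beta\in(0,1/2)$, then for all $\xi\in\Rd$
\begin{equation}\label{interiorest}
\vxx\ge-N\bigg(|\xi|^2+\frac{\px^2}{\psi^{1-\beta}}\bigg)\quad\text{in }D.
\end{equation}
\item If $\mu>0$, then $v\in C^{1,1}(\bar D)$ in case (1), and $v\in C^{1,1}_{loc}(D)\cap C^{0,1}(\bar D)$ in case (2).
\end{enumerate}
The inequalities hold in the sense of distributions, and $N$ depends only on $d,K_0,K_1,D,\psi$ and $\beta$.
\end{theorem}

The domain in Theorem \ref{convex} need not be strictly convex. To state the counterexamples, write $x=(s,t,h)\in\mathbb R^3$, and for $\ve\in(0,1/100)$ let
\begin{equation}\label{domain}
D^\ve=\{\psi>0\},\qquad\psi=h-h^2+st-\ve(s^2+t^2)-s^4-t^4.
\end{equation}
This is a bounded smooth domain, and $\psi_{ss},\psi_{tt},\psi_{hh}\le-2\ve$. Hence a multiple of $\psi$ satisfies Assumption \ref{barrier} for each equation below. We write these equations for $u=-v$, so that suprema become minima.

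\begin{theorem}\label{examples}\
\begin{enumerate}
\item For every $\beta\in(0,1)$ there is $\ve$ such that the solution of
$$\min(u_{ss}+u_{tt},\,u_{hh})=0\ \text{ in }D^\ve,\qquad u=|x|^4\ \text{ on }\partial D^\ve$$
is not in $C^{1,\beta}(\bar D^\ve)$.
\item For every non-integer $\gamma\in(2,4)$ and every $\gamma'\in(\gamma/2,2)$ there are $\ve$ and $g\in C^\gamma(\bar D^\ve)$ such that the solution of
$$\min(u_{ss},\,u_{tt},\,u_{hh})=0\ \text{ in }D^\ve,\qquad u=g\ \text{ on }\partial D^\ve$$
is not in $C^{\gamma'}_{loc}(D^\ve)$.
\item There are $\ve$ and $g\in C^\infty(\bar D^\ve)$ such that the solution of
$$\min_{0\le\lambda\le2}\min\big(3u_{ss}+u_{tt}+(s-t-\lambda)^2,\ u_{ss}+3u_{tt}+(t-s-\lambda)^2\big)=0$$
in $D^\ve$, with $u=g$ on $\partial D^\ve$, is not locally semiconcave in $D^\ve$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (1) and (2) we have $\mu>0$. Part (1) shows that $\beta_0$ in Theorem \ref{general} has no universal lower bound, and that a barrier does not imply global $C^{1,1}$ regularity. Constant coefficients trivially satisfy the interior condition (Assumption 2.2) of \cite{Z1}. Hence (2) shows that non-degeneracy along the normal cannot be dropped from \cite{Z1}, nor invariance from \cite{Z2}. In (3) we have $\mu=0$. It shows that the one-sided second derivative estimates of those papers, which do not require $\mu>0$, then fail even for $C^\infty$ data.
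\end{remark}

\begin{remark}
Krylov's conditions in \cite{Kr89,Kr95} contain free parameters. Special cases of Theorem \ref{convex}(1), in particular for balls or uniformly convex domains, may be covered by them, and we claim no novelty for such cases. The hypothesis $g\in C^{3,1}$ cannot be weakened, even for the Monge-Amp\`ere equation \cite{CNS}.
\end{remark}

\begin{remark}
Two questions remain open. We do not know whether \eqref{interiorest} holds with $\beta=0$ for $g\in C^{1,1}$. We also do not know whether $\mu>0$ and $g\in C^{3,1}$ together imply interior $C^{1,1}$ regularity in non-convex domains.
\end{remark}

\section{Auxiliary results}

In Sections 3--5 we always have $|g|_{2,D}+\sup_\alpha|f^\alpha|_{1,D}\le N$.

\begin{remark}\label{reduction}
It suffices to prove the estimates when the data are smooth, $v\in C^\infty(\bar D)$, and the supremum in \eqref{bellman} is attained.

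Indeed, let $f_n^\alpha$ and $g_n$ be mollifications of extensions of $f^\alpha$ and $g$. Choose a sequence $\alpha_i$ for which the pairs $(a^{\alpha_i},f^{\alpha_i})$ are dense in the precompact set of all pairs $(a^\alpha,f^\alpha)$. The problem
$$\frac1n\log\sum_{i=1}^n\exp\big(n(L^{\alpha_i}v+f_n^{\alpha_i})\big)+\frac1n\Delta v=0,\qquad v=g_n\text{ on }\partial D,$$
is smooth, convex and uniformly elliptic. By the Evans-Krylov theory and Schauder estimates it has a solution $v_n\in C^\infty(\bar D)$; see \cite[Chapter 17]{GT}. The left side of the equation is the maximum over probability vectors $p$ of
$$\sum_ip_i(L^{\alpha_i}v+f_n^{\alpha_i})+\frac1n\Delta v-\frac1n\sum_ip_i\log p_i.$$
So it has the form \eqref{bellman}, with bounds independent of $n$ and with barrier $2\psi$ for large $n$. By Lemma \ref{first} below the $v_n$ are uniformly Lipschitz, and by stability and uniqueness of viscosity solutions $v_n\to v$ uniformly. In the limit we also get $L^\alpha v+f^\alpha\le0$ in the sense of distributions, for every $\alpha$.
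\end{remark}

We make this reduction for the rest of the section. Call $\alpha$ \emph{optimal at} $x\in\bar D$ if the nonpositive function $L^\alpha v+f^\alpha$ vanishes at $x$. If $x\in D$, then at $x$
\begin{equation}\label{optimal}
L^\alpha v=-f^\alpha,\qquad L^\alpha v_{(\xi)}=-f^\alpha_{(\xi)},\qquad L^\alpha\vxx\le-f^\alpha_{(\xi)(\xi)}.
\end{equation}
We usually drop the index $\alpha$. Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sqrt a$, so that $Lu=\sum_ku_{(\sigma_k)(\sigma_k)}$, and put
$$c:=-L\psi\ge1,\qquad\Upsilon:=\sum_k\psi_{(\sigma_k)}^2.$$

\begin{lemma}\label{first}
We have $|v-g|\le N\psi$ and $|v_x|\le N$ in $D$.
\end{lemma}

\begin{proof}
The functions $g\pm N\psi$ are a supersolution and a subsolution. This gives the first bound, and the second one on $\partial D$. By \eqref{optimal}, for $|\xi|=1$ and large $N$ the function $v_{(\xi)}-N\psi$ has no interior maximum.
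\end{proof}

Next we recall Krylov's construction \cite{Kr89}. The set
$$\cS=\{z=(x,y)\in\bar D\times\mathbb R^4:\ \psi(x)=|y|^2\}$$
is a smooth compact hypersurface without boundary. The vector fields
$$V_{kj}=y^j\sigma_k^i\frac{\partial}{\partial x^i}+\frac12\psi_{(\sigma_k)}\frac{\partial}{\partial y^j},\qquad1\le k\le d,\quad1\le j\le4,$$
annihilate $\psi-|y|^2$, so they are tangent to $\cS$. Let $\cL=\sum_{k,j}V_{kj}^2$. If $w$ depends only on $x$, then on $\cS$
\begin{equation}\label{lift}
\cL w=\psi Lw+2\sum_k\psi_{(\sigma_k)}w_{(\sigma_k)}=L(\psi w)+cw.
\end{equation}
Let $G\in C^\infty(\bar D)$ equal $g$ on $\partial D$, and set
$$w=(v-G)/\psi\in C^\infty(\bar D),\qquad F=f+LG.$$
Then for every $\alpha$
\begin{equation}\label{lifted}
\cL w-cw+F\le0\ \text{ on }\cS,
\end{equation}
with equality at $(x,y)$ if $\alpha$ is optimal at $x$.

\begin{lemma}\label{holder}
There is $\beta_0\in(0,1/4]$ as in Theorem \ref{general} such that, under the assumptions of that theorem, $w=(v-g)/\psi$ satisfies
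$$|w(x)-w(x')|\le N|x-x'|^{\beta},\qquad x,x'\in\bar D.$$
\end{lemma}

\begin{proof}
Let $M$ be the supremum of $(w(z)-w(z'))/|z-z'|^{2\beta}$ over $z\ne z'$ in $\cS$. If $M>0$, then it is attained, because $w$ is smooth. At a maximum point take $\alpha$ optimal at $x$, and let $W_{kj}$ be the vector field on $\cS\times\cS$ that acts as $V_{kj}$ in both variables. The coefficients of $V_{kj}$ and their derivatives along $V_{kj}$ are Lipschitz. Hence
$$\sum W_{kj}^2|z-z'|^2\le K|z-z'|^2,\qquad K=K(d,K_0,D,\psi).$$
By concavity, $\sum W_{kj}^2|z-z'|^{2\beta}\le\beta K|z-z'|^{2\beta}$. Now apply $\sum W_{kj}^2$ to $w(z)-w(z')-M|z-z'|^{2\beta}$ at the maximum point. Since $|w|\le N$, and $c$ and $F$ are bounded in $C^{2\beta}$, \eqref{lifted} gives
\begin{align*}
0&\ge c(x)w(x)-c(x')w(x')-F(x)+F(x')-M\beta K|z-z'|^{2\beta}\\
&\ge(M-N-M\beta K)|z-z'|^{2\beta}.
\end{align*}
So $M\le N$ if $\beta\le\beta_0:=\min(1/4,1/(2K))$. Finally, the points $(x,\sqrt{\psi(x)}e_1)$ and $(x',\sqrt{\psi(x')}e_1)$ of $\cS$ are at distance at most $N|x-x'|^{1/2}$.
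\end{proof}

The next lemma is the weak interior estimate. It needs neither symmetry nor convexity, and its point is the small factor $\delta^\nu$.

\begin{lemma}\label{weak}
Let $\sup_\alpha|f^\alpha|_{2,D}\le N$. There is $\nu>0$ with the following property. Suppose that $\delta\in(0,1)$, $M,M'\ge0$, and for all $\xi$
$$-\vxx\le M(\px^2+\delta|\xi|^2)+M'|\xi|^2\quad\text{on }\{\psi=\delta\}.$$
Then in $\{\psi\ge\delta\}$
$$-\vxx\le\big(N\delta^\nu M+N(\delta)(1+M')\big)\psi^{-\nu}|\xi|^2,$$
where $\nu$ and $N$ do not depend on $\delta$.
\end{lemma}

\begin{proof}
With $\kappa\in(0,1)$ and $\nu\in(0,1/4]$ to be chosen, let
$$\mathrm B=\psi^{1-\nu}|\xi|^2+\kappa\psi^{-\nu}\px^2,\qquad H=v_{(\xi)}^2-\vxx.$$
Let $m$ be the maximum of $H/\mathrm B$ over $\psi(x)\ge\delta$, $|\xi|=1$. It suffices to bound $m$, and we may assume that $m\ge1$. If the maximum is attained where $\psi=\delta$, then $m\le\delta^\nu M/\kappa+N(\delta)(1+M')$.

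Otherwise $H-m\mathrm B$ has a local maximum at some $(x,\xi)$ with $\psi(x)>\delta$ and $|\xi|=1$. Take $\alpha$ optimal at $x$, and at this point set
$$p=\px,\quad s_k=\psi_{(\sigma_k)},\quad r=\frac{\nu p}{\psi},\quad\omega_k=\psi\,(\sigma_k,\xi)+\kappa ps_k.$$
Let $\cD$ be the sum over $k$ of the second derivatives at $\theta=0$ along the lines $(x+\theta\sigma_k,\xi+\theta r\sigma_k)$. Direct computation gives
\begin{align*}
\psi^\nu\cD(\psi^{1-\nu}|\xi|^2)&=-(1-\nu)\Big(c+\frac{\nu\Upsilon}{\psi}\Big)|\xi|^2+4(1-\nu)r\sum_ks_k(\sigma_k,\xi)+2r^2\psi\tr a,\\
\psi^\nu\cD(\psi^{-\nu}\px^2)&=-3\nu c\frac{p^2}{\psi}+\nu(1-\nu)\frac{\Upsilon p^2}{\psi^2}+2\sum_k\psi_{(\xi)(\sigma_k)}^2+2pL\px.
\end{align*}
The last two terms are bounded by $N$. Substituting $(\sigma_k,\xi)=(\omega_k-\kappa ps_k)/\psi$, we obtain
\begin{align*}
\psi^\nu\cD\mathrm B\le{}&-\frac34+N\kappa+\nu(2\nu\tr a-3\kappa)\frac{p^2}{\psi}\\
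&+\frac{\nu(1-\nu)}{\psi^2}\Big(-3\kappa\Upsilon p^2+4p\sum_ks_k\omega_k\Big).
\end{align*}
Choose $\kappa$ with $N\kappa\le1/4$, and then $\nu$ with $2\nu\tr a\le3\kappa$ for all $\alpha$. By Young's inequality,
\begin{equation}\label{DB}
\psi^\nu\cD\mathrm B\le-\frac12+N\frac{|\omega|^2}{\psi^2}.
\end{equation}

The derivative of $H-m\mathrm B$ in $\xi$ in the direction $\sigma_k$ vanishes, so
$$v_{(\xi)(\sigma_k)}=v_{(\xi)}v_{(\sigma_k)}-m\psi^{-\nu}\omega_k.$$
Together with \eqref{optimal} and Lemma \ref{first}, this yields
\begin{align*}
\cD H={}&2\sum_k\big(v_{(\xi)(\sigma_k)}+rv_{(\sigma_k)}\big)^2+2v_{(\xi)}\big(Lv_{(\xi)}+2rLv\big)\\
&-L\vxx-4rLv_{(\xi)}-2r^2Lv\ \ge\ m^2\psi^{-2\nu}|\omega|^2-N(\delta).
\end{align*}
Since $\cD(H-m\mathrm B)\le0$, we get from \eqref{DB}
$$m\psi^{-\nu}\Big(\frac12+\big(m\psi^{-\nu}-N\psi^{-2}\big)|\omega|^2\Big)\le N(\delta).$$
Hence $m\le N(\delta)$.
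\end{proof}

The last lemma is where convexity is used. Let $\cJ$ be the manifold of triples $(z,z_1,z_2)=(\gamma(0),\dot\gamma(0),\ddot\gamma(0))$, where $\gamma$ is a smooth curve in $\cS$. Writing $z_1=(\xi,\tilde\xi)$ and $z_2=(\eta,\tilde\eta)$, we see that $\cJ$ is defined by $z\in\cS$ and
\begin{equation}\label{jets}
\px=2(y,\tilde\xi),\qquad\psi_{(\xi)(\xi)}+\psi_{(\eta)}=2|\tilde\xi|^2+2(y,\tilde\eta).
\end{equation}
A smooth function $\varphi$ on $\cS$ defines the functions $\varphi'=(\varphi\circ\gamma)\dot{}\,(0)$ and $\varphi''=(\varphi\circ\gamma)\ddot{}\,(0)$ on $\cJ$. For example, $w'=w_{(\xi)}$ and $w''=w_{(\xi)(\xi)}+w_{(\eta)}$.

The flow of $V=V_{kj}$ acts on curves, hence on $\cJ$. We keep the notation $V$ and $\cL$ for the induced operators. Then $V(\varphi')=(V\varphi)'$ and $V(\varphi'')=(V\varphi)''$. With $\sigma=\sigma_k$,
\begin{equation}\label{prolong}
\begin{gathered}
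V\xi=\tilde\xi^j\sigma,\qquad V\tilde\xi=\tfrac12\psi_{(\sigma)(\xi)}e_j,\\
V\eta=\tilde\eta^j\sigma,\qquad V\tilde\eta=\tfrac12\big(\psi_{(\sigma)(\eta)}+\psi_{(\sigma)(\xi)(\xi)}\big)e_j.
\end{gathered}
\end{equation}

\begin{lemma}\label{isometry}
Suppose that $\psi_{xx}\le0$ near $\partial D$, and let $\theta\in(0,1)$. There are $\lambda\in(0,1)$ and functions $\Lambda_1(z,z_1)$ and $\Lambda_2(z,z_1,z_2)$ on $\cJ\cap\{\psi\le\lambda\}$, the same for all $\alpha$, with the following properties.
\begin{enumerate}
\item $\Lambda_1$ is comparable to $|z_1|$, and $\Lambda_2$ to $|z_1|^2+|z_2|$, with constants depending on $\theta$. The function $\Lambda_i$ is homogeneous of degree $i$ under $(z_1,z_2)\mapsto(\rho z_1,\rho^2z_2)$, $\rho>0$.
\item Where $\Lambda_i>0$, it is smooth, $\cL\Lambda_i\le\theta\Lambda_i$ and $\sum_{k,j}(V_{kj}\Lambda_i)^2\le\theta^2\Lambda_i^2$.
\end{enumerate}
\end{lemma}

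\begin{proof}
For $\epsilon\in(0,1)$ consider the quadratic form
$$Q=Q(z_1)=\tfrac12\big(\epsilon|\xi|^2-\psi_{(\xi)(\xi)}\big)+|\tilde\xi|^2.$$
Where $\psi_{xx}\le0$ we have $\epsilon|\xi|^2/2+|\tilde\xi|^2\le Q$. By the Cauchy-Schwarz inequality for $-\psi_{xx}$, we also have $|\psi_{(\sigma)(\xi)}|\le N\sqrt Q$. When we compute $VQ$ from \eqref{prolong}, the two terms $\pm\tilde\xi^j\psi_{(\sigma)(\xi)}$ cancel:
\begin{align*}
VQ={}&\epsilon\tilde\xi^j(\sigma,\xi)-\tfrac12y^j\psi_{(\sigma)(\xi)(\xi)},\\
V^2Q={}&\epsilon\big(\tfrac12\psi_{(\sigma)(\xi)}(\sigma,\xi)+(\tilde\xi^j)^2|\sigma|^2\big)-\tfrac14\psi_{(\sigma)}\psi_{(\sigma)(\xi)(\xi)}\\
&-\tfrac12y^j\big(y^j\psi_{(\sigma)(\sigma)(\xi)(\xi)}+2\tilde\xi^j\psi_{(\sigma)(\sigma)(\xi)}\big).
\end{align*}
Hence, with $N$ independent of $\epsilon$,
$$|VQ|\le N\Big(\sqrt\epsilon+\frac{|y|}{\epsilon}\Big)Q,\qquad\cL Q\le N\Big(\sqrt\epsilon+\frac{|y|+\sqrt\Upsilon}{\epsilon}\Big)Q.$$

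Let $\hat Q=(1-\epsilon^{-3}\psi)Q$, and assume that $\lambda\le\epsilon^3/2$. We have $|V\psi|\le N|y|$, $\cL\psi=2\Upsilon-c\psi$ and $N\sqrt\Upsilon/\epsilon-2\epsilon^{-3}\Upsilon\le N\epsilon$. So in $\{\psi\le\lambda\}$
$$|V\hat Q|\le\theta_1\hat Q,\qquad\cL\hat Q\le\theta_1\hat Q,\qquad\text{where }\theta_1=N\sqrt\epsilon+N(\epsilon)\sqrt\lambda.$$
We can make $\theta_1$ as small as we like by choosing first $\epsilon$ and then $\lambda$.

The relations \eqref{jets} were not used in this computation. By \eqref{prolong}, the action of $V$ on $z_2$ differs from its action on $z_1$ only by a term quadratic in $\xi$. Therefore
\begin{align*}
|V\hat Q(z_2)|&\le\theta_1\hat Q(z_2)+N(\epsilon)|z_2||z_1|^2,\\
\cL\hat Q(z_2)&\le\theta_1\hat Q(z_2)+N(\epsilon)\big(|z_2||z_1|^2+|z_1|^4\big).
\end{align*}
If $\kappa>0$ is small enough, depending on $\epsilon$ and $\theta_1$, then $\Gamma=\hat Q(z_1)^2+\kappa\hat Q(z_2)$ satisfies $|V\Gamma|\le N\theta_1\Gamma$ and $\cL\Gamma\le N\theta_1\Gamma$, with $N=N(d)$. Take $\Lambda_1=\hat Q(z_1)^{1/2}$ and $\Lambda_2=\Gamma^{1/2}$, and use the concavity of the square root.
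\end{proof}

\section{Proof of Theorem \ref{general}}

Write $E_l(x)=v(x+l)-2v(x)+v(x-l)$. By Lemma \ref{holder}, for $x_0\in\partial D$ and $x\in\bar D$,
$$|v(x)-g(x)-w(x_0)\psi(x)|\le N|x-x_0|^{1+\beta}.$$
Thus $v$ differs from an affine function by at most $N|x-x_0|^{1+\beta}$. Consequently, for any fixed $N_1$,
\begin{equation}\label{near}
|E_l(x)|\le N|l|^{1+\beta}\qquad\text{if }x,x\pm l\in\bar D\text{ and }\operatorname{dist}(x,\partial D)\le N_1|l|.
\end{equation}
Lemma \ref{holder} and \eqref{near} survive the passage to the limit in Remark \ref{reduction}.

\begin{proof}[Proof of \eqref{onesided}]
We may assume that $v$ is smooth. Fix $l$. If $x$ and $x\pm l$ are in $D$ and $\alpha$ is optimal at $x$, then
$$L^\alpha E_l(x)\le-f^\alpha(x+l)+2f^\alpha(x)-f^\alpha(x-l)\le N|l|^{1+\beta}.$$
So for large $N$ the function $E_l+N|l|^{1+\beta}\psi$ has no local minimum at such a point. Its minimum over $\{x:x,x\pm l\in\bar D\}$ is therefore attained where one of the three points is on $\partial D$, and there \eqref{near} applies.
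\end{proof}

\begin{proof}[Proof of part (2)]
Since $\mu>0$ and the unit sphere is compact, the average $\bar a$ of finitely many $a^\alpha$ is positive definite. By Remark \ref{reduction},
\begin{equation}\label{super}
\bar a^{ij}v_{x^ix^j}\le N\quad\text{in the sense of distributions.}
\end{equation}
In the rest of this proof the constants also depend on $\bar a$. Let $\mathcal E$ be the smallest ellipsoid $\{k:(\bar a^{-1}k,k)\le\text{const}\}$ that contains the ball $\{|k|\le2|l|\}$. Suppose that $\operatorname{dist}(x,\partial D)>N_1|l|$, with $N_1$ so large that $x+\mathcal E\subset D$. By \eqref{super} and the mean value inequality, the average of $E_k(x)$ over $k\in\mathcal E$ is at most $N|l|^2$. For $|k|\le|l|$ we have
\begin{align*}
2E_l(x)&=E_{l+k}(x)+E_{l-k}(x)-E_k(x+l)-E_k(x-l)\\
&\le E_{l+k}(x)+E_{l-k}(x)+N|l|^{1+\beta}.
\end{align*}
Average this over $|k|\le|l|$. Since $E_k(x)+N|l|^{1+\beta}\ge0$ for all $k\in\mathcal E$, we may enlarge the domain of integration to $\mathcal E$, and we get $E_l(x)\le N|l|^{1+\beta}$.

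Together with \eqref{onesided} and \eqref{near}, this shows that $|E_l(x)|\le N|l|^{1+\beta}$ whenever $x,x\pm l\in\bar D$. For $0<\beta<1$, this bound on second differences of a bounded function in a Lipschitz domain implies that it is in $C^{1,\beta}(\bar D)$; see \cite{Di}.
\end{proof}

\section{Proof of Theorem \ref{convex}}

\begin{remark}
We may assume that $\psi_{xx}\le0$ near $\partial D$.

Indeed, the distance $\rho$ to $\partial D$ is concave in $D$ and smooth near $\partial D$. On $\partial D$ we have $\psi_{xx}=|\psi_x|\rho_{xx}+nb^*+bn^*$, where $n=\rho_x$ and $b$ is a bounded vector. Hence
$$|\psi_x|L^\alpha\rho\le-1+N(a^\alpha n,n)^{1/2}\quad\text{on }\partial D.$$
So for large $K$, and then large $K'$, the function $\rho_1=K'(\rho-K\rho^2)$ satisfies $(\rho_1)_{xx}\le0$ and $L^\alpha\rho_1\le-1$ in a thin strip along $\partial D$, and $\rho_1>\psi+2$ on the inner boundary of the strip. A regularized minimum of $\rho_1$ and $\psi+1$, continued as $\psi+1$ outside the strip, is a barrier that equals $\rho_1$ near $\partial D$. Replacing $\psi$ by it changes \eqref{interiorest} only by a constant factor.
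\end{remark}

After this change we apply Remark \ref{reduction}. Put $\Xi=1+\Upsilon/\psi$.

\begin{proof}[Proof of \eqref{interiorest}]
\emph{Step 1: extension of the boundary data.} Extend $g$ to $\Rd$, and let $g=\sum_{j\ge0}g_j$ be its Littlewood-Paley decomposition. The derivatives of $g_j$ of order $k$ are bounded by $N(k)2^{j(k-2-2\beta)}$. Let $\varrho$ be a smooth function equal to $1$ near $0$ and to $0$ on $[1,\infty)$, and set
$$G=\sum_{j\ge0}\varrho(4^j\psi)g_j.$$
Since $g$ is smooth, $G\in C^\infty(\bar D)$. We have $|G-g|\le N\psi^{1+\beta}$, so $w=(v-G)/\psi$ is bounded by Lemma \ref{first}. Also $|G_x|\le N$ and
\begin{equation}\label{Gxx}
|G_{(\xi)(\xi)}|\le N\big(|\xi|^2+\psi^{\beta-1}\px^2\big).
\end{equation}
On $\cS$ the $j$-th term of $LG$ is
$$\varrho Lg_j+2\cdot4^j\dot\varrho\sum_k\psi_{(\sigma_k)}(g_j)_{(\sigma_k)}+\big(16^j\ddot\varrho\,\Upsilon-4^j\dot\varrho\,c\big)g_j,$$
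where $\varrho$ and its derivatives are evaluated at $4^j|y|^2$. This term vanishes unless $4^j\psi\le1$, and $4^j\psi$ is comparable to $1$ where $\dot\varrho$ or $\ddot\varrho$ is nonzero. Each differentiation in $(x,y)$ costs a factor $2^j$, provided that we estimate $|\psi_{(\sigma_k)}|$ by $\sqrt\Upsilon+2^{-j}$. So the derivatives of order $k=1,2$ of this term are bounded by $N2^{j(k-2\beta)}\Xi$. Since $2\beta<1$, summation gives for $F=f+LG$
\begin{equation}\label{source}
|F'|\le N\psi^{\beta-1/2}\Xi|z_1|,\qquad|F''|\le N\psi^{\beta-1}\Xi\big(|z_1|^2+|z_2|\big).
\end{equation}

\emph{Step 2: barriers.} For $0<\gamma<1$, \eqref{lift} gives
$$(\cL-c)\psi^{-\gamma}=L\psi^{1-\gamma}\le-\gamma(1-\gamma)\psi^{-\gamma}\Xi.$$
Moreover $\sum(V_{kj}\psi^{-\gamma})^2\le\psi^{-2\gamma}\Xi$. Fix $\lambda,\Lambda_1,\Lambda_2$ from Lemma \ref{isometry}, with $\theta$ small depending on $\beta$. Then for $\gamma\in\{1/2-\beta,1-\beta\}$ and $i=1,2$,
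\begin{equation}\label{barriers}
(\cL-c)\Lambda_i\le-\tfrac12\Lambda_i,\qquad(\cL-c)(\psi^{-\gamma}\Lambda_i)\le-N^{-1}\psi^{-\gamma}\Xi\Lambda_i.
\end{equation}
We may assume that $\psi_x\ne0$ in $\{\psi\le\lambda\}$.

If $\alpha$ is optimal at $x$, then the left side of \eqref{lifted} attains its maximum over $\cS$ at $z=(x,y)$. So at all points of $\cJ$ above $z$,
\begin{equation}\label{differentiated}
(\cL-c)w'=c'w-F',\qquad(\cL-c)w''\le2c'w'+c''w-F''.
\end{equation}

\emph{Step 3: first derivatives.} Let $M_1$ be the supremum of $w'/(\psi^{\beta-1/2}\Lambda_1)$ over $0<\psi\le\lambda$, $z_1\ne0$. If it is positive, then it is attained, by homogeneity and because the ratio tends to zero as $\psi\to0$. If it is attained where $\psi=\lambda$, then $M_1\le N$ by Lemma \ref{first}. Otherwise, at the maximum point,
$$0\ge(\cL-c)\big(w'-M_1\psi^{\beta-1/2}\Lambda_1\big)\ge(N^{-1}M_1-N)\psi^{\beta-1/2}\Xi\Lambda_1$$
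by \eqref{source}--\eqref{differentiated}. In both cases $M_1\le N$, that is,
\begin{equation}\label{wprime}
|w'|\le N\psi^{\beta-1/2}|z_1|\quad\text{in }\{0<\psi\le\lambda\}.
\end{equation}

\emph{Step 4: second derivatives.} Let $\delta\in(0,\lambda)$, and define
$$\varpi=1+(\delta/\psi)^{1-\beta},\qquad M_2=\sup_{0<\psi\le\lambda}\frac{(-w'')_+}{\varpi\Lambda_2},\qquad m=\sup_{\psi\ge\lambda,\,|\xi|=1}(-\vxx)_+.$$
We argue as in Step 3. If $M_2$ is attained where $\psi=\lambda$, then $M_2\le N(1+m)$. If $M_2>0$ is attained where $\psi<\lambda$, then \eqref{source}--\eqref{wprime} give
$$0\ge(\cL-c)(-w''-M_2\varpi\Lambda_2)\ge\big(N^{-1}\delta^{1-\beta}M_2-N\big)\psi^{\beta-1}\Xi\Lambda_2.$$
Therefore
\begin{equation}\label{M2}
M_2\le N(\delta)+Nm,
\end{equation}
where $N$ does not depend on $\delta$.

\emph{Step 5: absorption.} Let $0<\psi(x)\le\lambda$, $\xi\in\Rd$ and $b=\psi|\xi|^2+\px^2$. The choice
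$$y=\sqrt\psi\,e_1,\quad\tilde\xi=\frac{\px}{2\sqrt\psi}e_1,\quad\eta=\big(2|\tilde\xi|^2-\psi_{(\xi)(\xi)}\big)\frac{\psi_x}{|\psi_x|^2},\quad\tilde\eta=0$$
satisfies \eqref{jets}, and $|z_1|^2+|z_2|\le Nb/\psi$. By \eqref{wprime} we have $|w_{(\xi)}|\le N\psi^{\beta-1}\sqrt b$, and in particular $|w_x|\le N\psi^{\beta-1}$. Now
$$\vxx=G_{(\xi)(\xi)}+\psi\big(w''-w_{(\eta)}\big)+2\px w_{(\xi)}+w\psi_{(\xi)(\xi)},$$
so by \eqref{Gxx}
\begin{equation}\label{strip}
-\vxx\le NM_2\varpi b+N\psi^{\beta-1}b+N|\xi|^2\quad\text{in }\{0<\psi\le\lambda\}.
\end{equation}
On $\{\psi=\delta\}$ we have $\varpi=2$. Hence Lemma \ref{weak} applies with $M=NM_2$ and $M'=N(\delta)$, and it gives
$$m\le N\delta^\nu M_2+N(\delta).$$
Choose $\delta$ small. Then this and \eqref{M2} imply $m+M_2\le N$. Now \eqref{interiorest} follows from \eqref{strip} in $\{\psi\le\lambda\}$, and from the bound on $m$ in the rest of $D$.
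\end{proof}

\begin{proof}[Proof of \eqref{globalest}]
Take $G=g$. Then $|F'|\le N|z_1|$ and $|F''|\le N(|z_1|^2+|z_2|)$. Repeat Steps 3 and 4 on $\{0\le\psi\le\lambda\}$ with the weights $\psi^{\beta-1/2}$ and $\varpi$ replaced by $1$, using the first inequality in \eqref{barriers}. The maxima may now occur at $y=0$. This does no harm, because $\cS$ has no boundary and \eqref{lifted} holds on all of $\cS$. We obtain $|w'|\le N|z_1|$ and $M_2\le N(1+m)$. Step 5 applies with $\varpi=1$ and $\beta=1/2$, and gives $M_2\le N$. Thus
$$|w'|\le N|z_1|,\qquad-w''\le N\big(|z_1|^2+|z_2|\big)\qquad\text{in }\cJ\cap\{\psi\le\lambda\}.$$

Let $x\in\partial D$ and $y=0$, and let $n$ be the inward unit normal. Taking $\xi$ tangent to $\partial D$, we see that the tangential derivatives of $w$ are bounded. Taking $z_1=(0,e_1)$ and $z_2=(2n/|\psi_x|,0)$, which satisfy \eqref{jets}, we see that $w_{(n)}\ge-N$. Hence on $\partial D$, for all $\xi$,
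$$\vxx=g_{(\xi)(\xi)}+w\psi_{(\xi)(\xi)}+2\px w_{(\xi)}\ge-N|\xi|^2.$$
Finally, by \eqref{optimal}, for $|\xi|=1$ and large $N$ the function $\vxx+N\psi$ has no interior minimum.
\end{proof}

\begin{proof}[Proof of part (3)]
If $v_{xx}\ge-KI$ in an open set, then \eqref{super} gives $v_{xx}\le N(1+K)I$ there. The global Lipschitz bound is in Lemma \ref{first}.
\end{proof}

\section{Proof of Theorem \ref{examples}}

We write $D=D^\ve$, $x'=(s,t)$, $r=|x'|$ and
$$q=st-\ve r^2,\qquad\chi=q-s^4-t^4,\qquad\psi=h-h^2+\chi.$$
At a critical point of $\psi$ we have $h=1/2$ and, by Euler's identity, $\chi=s^4+t^4$, so that $\psi>0$. Hence $\partial D$ is smooth. The domain is connected, because every point is joined vertically to the star-shaped section $\{\chi>-1/4\}$ at height $1/2$. The section of $D$ at height $0$ consists of the two lobes $\Omega$ and $-\Omega$, where
$$\Omega=\{x':\ \chi>0,\ s>0,\ t>0\}.$$
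They touch at the origin. For small $h>0$ they are joined by a neck of width comparable to $\sqrt h$.

\begin{proof}[Proof of (1)]
Fix $\kappa<\min(\beta,1/4)$, $\kappa>0$, and let $\ve=\kappa/32$. Put
$$R=\psi+r^2/8,\qquad U=\psi R^\kappa,\qquad\theta=\psi/R\in[0,1].$$
Let $\nabla$ and $\Delta$ act in $x'$. For small $r$ we have $|\nabla\psi|\ge r/2$ and $|\Delta\psi|=4\ve+12r^2\le\kappa/4$. Also $\nabla R-\nabla\psi=x'/4$ and $\Delta R\ge1/4$. Hence
\begin{align*}
R^{-\kappa}\Delta U&=\Delta\psi+\kappa\bigg[\frac{2(\nabla\psi,\nabla R)-(1-\kappa)\theta|\nabla R|^2}{R}+\theta\Delta R\bigg]\\
&\ge-\frac\kappa4+\kappa\bigg[\frac{|\nabla\psi|^2-r^2/16}{R}+\frac\theta4\bigg]\ge-\frac\kappa4+\kappa\bigg[\frac32(1-\theta)+\frac\theta4\bigg]\ge0.
\end{align*}
Moreover $U_{hh}\ge R^{\kappa-1}\big(\kappa(1-2h)^2-4R\big)$. So $U$ is a subsolution near the two points $(0,0,0)$ and $(0,0,1)$, which are the only zeros of $R$ in $\bar D$. Away from them $U$ has bounded second derivatives and $g=|x|^4$ is uniformly convex. Therefore $g+c_0U$ is a subsolution in $D$ for some $c_0>0$, and
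\begin{equation}\label{lowerone}
u\ge g+c_0U,\qquad u(0,0,h)\ge c_0(h-h^2)^{1+\kappa}.
\end{equation}

By Lemma \ref{holder}, $w=(u-g)/\psi$ is continuous in $\bar D$, and $w\ge0$. As $\rho\downarrow0$,
$$\rho^{-2}u(\rho x',\rho^2h)\to w(0)\big(h+q(x')\big)$$
locally uniformly in $\{h+q>0\}$. These functions are subharmonic in $x'$, while $\Delta q<0$. Hence $w(0)=0$, that is, $u(0,0,h)=o(h)$. If $u$ were in $C^{1,\beta}(\bar D)$, we would get $u(0,0,h)=O(h^{1+\beta})$, contrary to \eqref{lowerone}.
\end{proof}

\begin{proof}[Proof of (2)]
Here the subsolutions are the separately convex functions, that is, those which are convex on each segment in $D$ parallel to a coordinate axis. Define $\eta$ by $\eta=2\ve(\eta+2)$, and choose $\ve$ so small that
$$\eta(\eta+1)\le1,\qquad\beta:=\frac{\gamma+\eta}2<\gamma'.$$
Note that $\beta>1$. Write $\underline m=\min(s,t)$ and $\overline m=\max(s,t)$.

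\emph{Step 1: two functions in the plane.} Let $k\ge0$ be smooth on $(0,\infty)$, with $k(\rho)=\rho^{\gamma-3}$ for $\rho\le1/4$ and $k(\rho)=0$ for $\rho\ge1/2$. Set
$$u_0(s,t)=\int_0^\infty(s-\rho)_+(t-\rho)_+k(\rho)\,d\rho.$$
This function is nonnegative and separately convex in $\mathbb R^2$. In the quadrant $\{\underline m>0\}$ it is $C^2$, and smooth off the diagonal. It is homogeneous of degree $\gamma$ where $\underline m\le1/4$, and a polynomial where $\underline m\ge1/2$. In the quadrant we also define
$$\Phi=\underline m^{-\eta}\big(1-2\ve\overline m/\underline m\big).$$
By the choice of $\eta$, the first derivatives of $\Phi$ match on the diagonal. For $s\ge t>0$,
\begin{equation}\label{second}
(u_0)_{ss}=\Phi_{ss}=0,\qquad(u_0)_{tt}=(s-t)k(t),\qquad\Phi_{tt}=-\eta(\eta+1)(s-t)t^{-\eta-3}.
\end{equation}
So $\Phi$ is $C^2$ in the quadrant. Since $2\beta=\gamma+\eta$, for $h>0$ the function $u_0+h^\beta\Phi$ is separately convex in $x'$ in the region $\sqrt h<\underline m<1/4$.

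Let $\mathcal K=\{\Phi>N_0\}$. This set is nonempty, and it is contained in
$$\{2\ve\overline m<\underline m<N_0^{-1/\eta}\}.$$
In this cone $q\ge\ve\overline m^2/2$. Fix $N_0$ so large that $\bar{\mathcal K}\setminus\{0\}\subset\Omega\cap\{\underline m<1/4\}$.

\emph{Step 2: a subsolution.} Define
$$U_*=\begin{cases}u_0+h_+^\beta(\Phi-N_0)_+&\text{if }\underline m>\sqrt{h_+},\\ u_0&\text{otherwise,}\end{cases}\qquad U=\max\big(U_*,\,Mh_+^{\gamma/2}\big).$$
By Step 1, $U_*$ is separately convex in all three variables, except near the points with $x'\in\bar{\mathcal K}$, $h\ge0$ and $\underline m=\sqrt h$. Near such a point with $h>0$ we have $U_*\le Nh^{\gamma/2}$. Fix $M>N$. Then $U=Mh^{\gamma/2}$ near these points. The remaining exceptional point is the origin, which lies on $\partial D$, and there $U$ is continuous because $0\le U_*-u_0\le h_+^{\gamma/2}$. So $U$ is continuous in $\bar D$ and separately convex in $D$. Since $\mathcal K\times(0,1)\subset D$, we have
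$$U=\max\big(u_0,Mh_+^{\gamma/2}\big)\quad\text{on }\partial D.$$

\emph{Step 3: the boundary data.} For $0<\theta<\ve/2$ let
$$\Sigma=\{x':\ \underline m>0,\ |\chi|\le\theta r^2\}.$$
This is a bounded set. On it $\underline m\ge\ve r/2$, hence $u_0\ge c_0r^\gamma$ with $c_0>0$ independent of $\theta$. It meets the diagonal only where $s>1/2$, and near the origin it avoids a conical neighborhood of the diagonal. Fix $\theta$ so that $M(2\theta)^{\gamma/2}\le c_0$. Let $\varrho$ be a smooth function with values in $[0,1]$, supported in $(-1,1)$, with $\varrho(0)=1$. Put $\vartheta=\varrho(\chi/(\theta r^2))$ in the quadrant and $\vartheta=0$ elsewhere, and define
$$g=\vartheta u_0+M_1(1-\vartheta)r^\gamma+M_1(h-1/4)_+^4.$$
The first two terms are smooth for $r>0$, and their derivatives of order $j$ are $O(r^{\gamma-j})$. Hence $g\in C^\gamma(\bar D)$.

On $\partial D\cap\{h\le1/2\}$ we have $h_+\le2|\chi|$. So there $Mh_+^{\gamma/2}\le Nr^\gamma$, and $Mh_+^{\gamma/2}\le u_0$ if $x'\in\Sigma$. It follows that for large $M_1$
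$$g\ge U\ \text{ on }\partial D,\qquad g=u_0\ \text{ on }\partial\Omega\times\{0\}.$$

\emph{Step 4: conclusion.} By comparison, $u\ge U\ge u_0$ in $D$. We claim that $u(\cdot,0)=u_0$ in $\Omega$. Otherwise, for small $\rho>0$, the function $u(\cdot,0)-u_0-\rho\chi$ has a maximum inside $\Omega$. By \eqref{second}, at that point $u_0+\rho\chi$ has a negative second derivative in $s$ or in $t$. This contradicts the separate convexity of $u$.

Consequently, for $x'\in\mathcal K$ and all small $h>0$,
$$u(x',h)-2u(x',0)+u(x',-h)\ge\big(\Phi(x')-N_0\big)h^\beta.$$
Since $(x',0)\in D$ and $\beta<\gamma'$, the function $u$ is not $C^{\gamma'}$ near this point.
\end{proof}

\begin{proof}[Proof of (3)]
Let $L_1=3\partial_s^2+\partial_t^2$ and $L_2=\partial_s^2+3\partial_t^2$. Since $|s-t|\le2$ in $D$, the equation is
\begin{equation}\label{slice}
\min\big(L_1u+(t-s)_+^2,\ L_2u+(s-t)_+^2\big)=0.
\end{equation}
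It has no derivatives in $h$. So $u(\cdot,h)$ solves this uniformly elliptic equation in each horizontal section of $D$.

Let $g$ be a smooth function of $s$ which is zero for $s\ge0$ and positive for $s<0$. Then $u\ge0$ and $\min(L_1u,L_2u)\le0$. By uniqueness, $u(\cdot,0)=0$ in $\Omega$. By the strong maximum principle, $u(\cdot,0)>0$ in $-\Omega$. It suffices to find $x'\in\Omega$ and $c_0>0$ such that
\begin{equation}\label{goal}
u(x',h)\ge c_0h^{19/10}\quad\text{for all small }h>0.
\end{equation}
Below, $c_0$ denotes various positive constants independent of $h$.

\emph{Step 1: homogeneous subsolutions.} For $m\in\{3,1/3\}$ and $s\ge t>0$ let
$$z=\frac s{\sqrt m}+it,\qquad\theta_m=\arctan\sqrt m,\qquad\vartheta=\theta_m-\arg z\in[0,\theta_m),$$
$$P_{m,\gamma}=|z|^\gamma\sin(\pi-2\theta_m+\gamma\vartheta).$$
The function $P=P_{m,\gamma}$ is harmonic in $z$, and
$$mP_{ss}+P_{tt}=0,\qquad P_{ss}=-m^{-1}\gamma(\gamma-1)|z|^{\gamma-2}\sin\big((\gamma-2)\vartheta\big).$$
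On the diagonal $P_s=P_t$ and $P_{ss}=P_{tt}=0$. So the extension of $P$ by symmetry in $(s,t)$ is $C^2$ in the quadrant. In $\{s\ge t\}$ we have
\begin{gather*}
L_1P=0,\quad L_2P=-8P_{ss}\quad\text{if }m=3,\\
L_2P=0,\quad L_1P=\tfrac83P_{ss}\quad\text{if }m=1/3.
\end{gather*}

Let $\kappa'=1/100$ and $0<\kappa\le\kappa'$, and put
$$P_1=P_{3,\,2+\kappa},\qquad P_2=P_{1/3,\,-4-\kappa},\qquad P_3=P_{3,\,-1-\kappa'}.$$
These functions are positive in the cones $C_1,C_2,C_3$ given respectively by
$$\vartheta<\frac{2\pi}{3(2+\kappa)},\qquad\vartheta<\frac{2\pi}{3(4+\kappa)},\qquad\vartheta<\frac{\pi}{3(1+\kappa')},$$
and they vanish on the sides. These cones are strictly narrower than the quadrant. Fix $\kappa$ so small that $\bar C_3\setminus\{0\}\subset C_2$. Then fix $\ve$ and $r_1$ so small that $\bar C_j\cap\{0<r\le r_1\}\subset\Omega$ for all $j$.

The formulas above show that $L_iP_1\ge0$ in $C_1$ and $L_iP_2\ge0$ in $C_2$, for $i=1,2$. For $P_2$ we use that $(6+\kappa)\vartheta\le\pi$ in $C_2$.

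The function $\Pi=P_3^{1+\kappa'}$ is homogeneous of degree $-\gamma_3$, where $\gamma_3=(1+\kappa')^2$. By Euler's identity $|\nabla P_3|\ge P_3/r$, so in $C_3$
$$L_i\Pi\ge(1+\kappa')P_3^{\kappa'}\big(L_iP_3+\kappa'P_3/r^2\big).$$
Thus in $C_3\cap\{s\ge t\}$ we have $L_1\Pi\ge0$ and $L_2\Pi\ge-Nr^{-\gamma_3-2}$. Moreover $L_2\Pi\ge0$ in a conical neighborhood of the diagonal, and outside this neighborhood $(s-t)^2\ge c_0r^2$. It follows that, for small $c_0$ and every $\rho>0$,
\begin{equation}\label{Pi}
c_0\rho^{4+\gamma_3}\Pi\ \text{ is a subsolution of \eqref{slice} in }C_3\cap\{r>\rho\}.
\end{equation}

\emph{Step 2: through the neck.} Let $h>0$ be small. By continuity, $u(\cdot,h)\ge c_0$ on $(-\bar C_1)\cap\{r=r_1\}$. By comparison,
$$u(x',h)\ge c_0P_1(-x')\quad\text{in }(-C_1)\cap\{r<r_1\}.$$
The function $x'\mapsto u(\sqrt h\,x',h)$ is a nonnegative supersolution of $\min(L_1u,L_2u)=0$ in the fixed domain $\{q>-1/2,\ r<3\}$. It is at least $c_0h^{1+\kappa/2}$ in a fixed disk there. By the weak Harnack inequality \cite[Theorem 4.8]{CC},
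$$u(\cdot,h)\ge c_0h^{1+\kappa/2}\quad\text{on }\bar C_2\cap\{r=\sqrt h\}.$$

\emph{Step 3: away from the neck.} Let $N_2$ be the maximum of $P_2$ on $\bar C_2\cap\{r=r_1\}$, and $N_3$ that of $\Pi$ on $\bar C_3\cap\{r=r_1\}$. By comparison,
$$u(\cdot,h)\ge c_0h^{3+\kappa}(P_2-N_2)\quad\text{in }C_2\cap\{\sqrt h<r<r_1\}.$$
Let $\rho=h^{(3+\kappa)/(8+\kappa)}>\sqrt h$. For small $h$ we obtain $u(\cdot,h)\ge c_0\rho^4$ on $\bar C_3\cap\{r=\rho\}$. By \eqref{Pi} and comparison once more,
$$u(\cdot,h)\ge c_0\rho^{4+\gamma_3}(\Pi-N_3)\quad\text{in }C_3\cap\{\rho<r<r_1\}.$$
Finally,
$$\frac{(3+\kappa)(4+\gamma_3)}{8+\kappa}<\frac{19}{10}.$$
So \eqref{goal} holds at every $x'\in C_3$ with $r<r_1$ and $\Pi(x')>N_3$.
\end{proof}

\end{document}
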